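# Approximation of damped, driven Klein-Gordon lattices by a discrete nonlinear Schrödinger equation: justification for all time and its limits

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the rotating wave approximation of a damped, driven Klein-Gordon lattice by a discrete nonlinear Schrödinger equation. The known error bound $O(\epsilon^{3/2})$ holds on a finite ring for times $O(1/\epsilon)$. We give a necessary and sufficient condition for this bound to hold for all time, uniformly under small modulations of the drive. For weak drive, for strong drive, and for weak coupling away from the folds of the response curve, we show that all small-amplitude solutions of the two equations can be paired by a homeomorphism of initial data so that the bound holds for all time. The constants do not depend on the lattice size, and infinite lattices of any dimension are included. The exponent $3/2$, the exclusion of the folds and the adjustment of the initial data are shown to be necessary.

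## 1. Introduction

Arrays of coupled anharmonic oscillators are commonly modelled by discrete Klein-Gordon equations. In experiments on pendula, micromechanical arrays or electrical lines, the oscillators lose energy and are kept in motion by a periodic force.

When the amplitude, coupling and damping are small and the force is nearly resonant, the lattice is usually replaced by a discrete nonlinear Schrödinger equation for the envelope. This rotating wave approximation is often used to predict what the lattice does in the long run.

Its existing justifications cover a limited time. For Hamiltonian lattices, Pelinovsky, Penati and Paleari [1] proved error bounds on the time scale $\epsilon^{-1}$, and weaker bounds on the scale $\epsilon^{-1}|\log\epsilon|$. Muda, Akbar, Kusdiantara, Gunara and Susanto [2] included damping and an external drive. On a ring of $N$ sites they obtained an error $C\epsilon^{3/2}$ for $t\le2\tau_0/\epsilon$, with $C$ depending on $N$ and $\tau_0$. Parametric driving and a continuous analogue were treated in [3] and [4].

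In finite dimensions, Murdock [5] showed that averaging remains valid for all time under hyperbolicity and transversality conditions, provided the two solutions may start at different points (see also [6]). Such shadowing properties are tied to bounded solutions of variational equations [7, 8]. They have been extended to lattice maps [9], to Banach spaces under splitting assumptions [10, 11], and to Morse-Smale semigroups with finitely many equilibria [12]. For the present problem, the difficulty is to obtain estimates that are uniform in $N$. A weakly coupled bistable ring has $3^N$ equilibria (cf. [13]). The infinite lattice has uncountably many, their unstable spaces can be infinite-dimensional, and different sites can leave an unstable state at arbitrarily late times.

In this paper, we determine when the bound of [2] holds on the whole interval $t\ge0$. The criterion is that the linearised Schrödinger equation, with the sign of the damping reversed, has no bounded solution along the limiting motions (Theorem 1). When it holds along all motions, every small solution of either equation is followed for all time by a solution of the other, uniformly in $N$ (Theorem 2). We verify this in open parameter regions that include the weakly coupled bistable lattice (Theorem 3), and we prove that the conclusions are sharp (Theorem 4).

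Several tools are borrowed. The criterion is modelled on Mañé's condition [7], and the compactness argument is that of limit operators [14]. We also use a least squares inverse as in [15], exponential weights as in [16] and [17], and Moser's homotopy method [18].

Section 2 sets up the equations and proves global bounds, a normal form and the key linear estimate. Section 3 contains the two approximation theorems. Section 4 discusses the admissible parameters, the growth of the error, and discrete solitons.

## 2. Mathematical formulation and preliminary results

Let $\Lambda$ be $\mathbb Z^d$ or the periodic lattice $\mathbb Z_N^d$ with $N\ge3$, and consider
$$
\ddot u_j=-u_j-\xi u_j^3+\epsilon\kappa\Delta u_j-\epsilon\alpha\dot u_j+\epsilon^{3/2}\left[(h+\epsilon g_j(\tau))e^{i\theta}+\text{c.c.}\right],\quad j\in\Lambda. \tag{1}
$$
Here $\Delta u_j=\sum_{l\sim j}(u_l-u_j)$ is the nearest-neighbour Laplacian, and
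$$
\theta=\Omega t,\qquad \Omega=1-\epsilon\omega/2,\qquad \tau=\epsilon t/2 .
$$
The parameters $\xi\ne0$, $\alpha>0$, $\kappa\ge0$ and $\omega,h\in\mathbb R$ are fixed. The model of [2] has $d=1$, $\kappa=1$ and $g=0$. Any $\kappa>0$ reduces to $\kappa=1$ on replacing $(\epsilon,\omega,\alpha,h)$ by $(\kappa\epsilon,\omega/\kappa,\alpha/\kappa,h/\kappa^{3/2})$.

As in [2], the approximation is
$$
X_j(t)=\sqrt\epsilon A_j(\tau)e^{i\theta}+\tfrac18\xi\epsilon^{3/2}A_j^3(\tau)e^{3i\theta}+\text{c.c.}, \tag{2}
$$
where, with a prime denoting $d/d\tau$,
$$
A'=F(A):=-\alpha A+i\left(\omega A-\kappa\Delta A+3\xi|A|^2A-h\right). \tag{3}
$$
The function $g$ is a modulation of the drive that is too small to appear in (3).

We regard $\ell^\infty=\ell^\infty(\Lambda,\mathbb C)$ as a real space and put $\langle z,w\rangle=\operatorname{Re}z\bar w$. Let
$$
\mathcal X=C_b([0,\infty),\ell^\infty),\qquad \mathcal X^1=C_b^1([0,\infty),\ell^\infty).
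$$
The symbol $\|\cdot\|$ denotes the supremum over sites, and also over time when it is applied to a function of time. We assume $g\in\mathcal X$ and $\|g\|\le1$. Constants never depend on $\epsilon$, $g$ or time. Our aim is the bound
$$
\mathcal E(t):=\|u(t)-X(t)\|+\|\dot u(t)-\dot X(t)\|\le C\epsilon^{3/2}\quad\text{for all }t\ge0. \tag{4}
$$

An *entire solution* of (3) is one that is defined and bounded on $\mathbb R$. A sequence *converges locally* if it is bounded and converges at each site, uniformly on compact time intervals. In $\mathcal X^1$ we require the same of the derivatives.

We use the weights $\rho_j=e^{-\beta|j-k|}$, where $k\in\Lambda$, $0<\beta\le1$ and $|j-k|$ is the graph distance. Neighbouring weights have ratio $1+O(\beta)$, and $\sum_j\rho_j\le C_\beta$ independently of $k$ and $N$.

The first two lemmas give global bounds for both equations.

**Lemma 1.** *Every solution of (3) with data in $\ell^\infty$ exists for all $\tau\ge0$ and satisfies*
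$$
\|A(\tau)\|\le C\left(\|A(0)\|e^{-\alpha\tau/2}+|h|\right).
$$
*Every entire solution is bounded by $C|h|$. The constant is locally uniform in the parameters.*

**Proof.** Local solutions exist because $F$ is a polynomial map of $\ell^\infty$. Put $S=\sum_j\rho_j|A_j|^2$. The coupling terms in $S'$ cancel up to differences of neighbouring weights, so
$$
S'\le-(2\alpha-C\beta)S+2|h|(C_\beta S)^{1/2}.
$$
For a small fixed $\beta$ this gives $S'\le-\alpha S+Ch^2$. Since $|A_k|^2\le S$ and $k$ is arbitrary, the estimate follows. For entire solutions, let the initial time tend to $-\infty$. ∎

**Lemma 2.** *For every $R$ there is $C$ such that, for small $\epsilon$, a solution of (1) with $\|u(0)\|+\|\dot u(0)\|\le R\sqrt\epsilon$ exists and satisfies $\|u(t)\|+\|\dot u(t)\|\le C\sqrt\epsilon$ for all $t\ge0$.*

*If $\xi>0$, there are $R_*$ and $\epsilon_*$ such that, for $\epsilon<\epsilon_*$, every solution with bounded data is global and eventually satisfies $\|u(t)\|+\|\dot u(t)\|\le R_*\sqrt\epsilon$.*

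**Proof.** Put $S=\sum_j\rho_j(\dot u_j^2+u_j^2+|\xi|u_j^4)$ and
$$
H=\sum_j\rho_j\Big[\tfrac12\dot u_j^2+\tfrac12u_j^2+\tfrac\xi4u_j^4+\tfrac{\epsilon\kappa}4\sum_{l\sim j}(u_l-u_j)^2+\tfrac{\epsilon\alpha}2u_j\dot u_j\Big].
$$
As long as $\xi u_j^2\ge-1/2$ at all sites, we have $cS\le H\le CS$ for small $\epsilon$. Equation (1) gives
$$
\begin{aligned}
\dot H={}&-\frac{\epsilon\alpha}2\sum_j\rho_j(\dot u_j^2+u_j^2+\xi u_j^4)+\frac{\epsilon\kappa}2\sum_{\text{edges }\{j,l\}}(\rho_j-\rho_l)(u_l-u_j)(\dot u_j+\dot u_l)\\
&+O\left(\epsilon^2S+\epsilon^{3/2}(C_\beta S)^{1/2}\right).
\end{aligned}
$$
The first term is at most $-\epsilon\alpha S/6$, and the second is $O(\epsilon\beta S)$. Fixing $\beta$ small, we get $\dot H\le-c\epsilon H+C\epsilon^2$. With $p=\|u(0)\|+\|\dot u(0)\|$, it follows that
$$
\|u(t)\|^2+\|\dot u(t)\|^2\le C(p^2+p^4)e^{-c\epsilon t}+C\epsilon .
$$
For $p\le R\sqrt\epsilon$, this bound preserves the condition $\xi u_j^2\ge-1/2$ by continuity. For $\xi>0$, that condition always holds. ∎

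We next rewrite (1) exactly in terms of the complex amplitude $Z$, defined by
$$
u=\sqrt\epsilon\,(Ze^{i\theta}+\text{c.c.}),\qquad \dot u=\sqrt\epsilon\,\Omega\,(iZe^{i\theta}+\text{c.c.}). \tag{5}
$$
With $q=Ze^{i\theta}+\text{c.c.}$, equation (1) becomes
$$
Z'=G(\theta,Z)+\epsilon\gamma,\qquad \gamma=-\frac i\Omega\left(g+\bar ge^{-2i\theta}\right), \tag{6}
$$
$$
G(\theta,Z)=\frac{ie^{-i\theta}}\Omega\left[\left(\omega-\tfrac14\epsilon\omega^2-\kappa\Delta\right)q+\xi q^3+\alpha\Omega\,\partial_\theta q-2h\cos\theta\right].
$$
At $\epsilon=0$, the mean of $G$ over $\theta$ is $F$. For $A$ in a bounded set, (2) and (5) give
$$
c\,\|Z(\tau)-A(\tau)\|-C\epsilon\ \le\ \epsilon^{-1/2}\mathcal E(t)\ \le\ C\|Z(\tau)-A(\tau)\|+C\epsilon . \tag{7}
$$
Thus (4) is equivalent to $\|Z-A\|=O(\epsilon)$.

Call a map *local* if it commutes with lattice translations and its $j$th component is a polynomial in finitely many $W_l$ and $\bar W_l$. The coefficients are trigonometric polynomials in $\theta$ that stay bounded as $\epsilon\to0$. The following lemma is the usual averaging transformation [6].

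**Lemma 3.** *For each $n\ge1$ there are local maps $U$, $\mathcal R$ and $f$ with the following property. Put $\Phi(\theta,W)=W+\epsilon U(\theta,W)$, $F_n=F+\epsilon f$, and*
$$
\mathcal N_s(W)=D\Phi(\theta,W)\left(W'-F_n(W)\right)-s\left(\epsilon^n\mathcal R(\theta,W)+\epsilon\gamma\right). \tag{8}
$$
*Then $Z=\Phi(\theta,W)$ solves (6) if and only if $\mathcal N_1(W)=0$. The map $f$ is independent of $\theta$, and $F_1=F$.*

**Proof.** Let $\eta=\epsilon/(2\Omega)$, so that $\theta=\tau/\eta$ and the coefficients of $G$ are analytic in $\eta$. Set
$$
\Phi=W+\sum_{k=1}^n\eta^kU_k,\qquad F_n=\sum_{k=0}^{n-1}\eta^kf_k .
$$
For $k<n$, the coefficient of $\eta^k$ in $\eta^{-1}\partial_\theta\Phi+D\Phi\,F_n-G(\theta,\Phi)$ is $\partial_\theta U_{k+1}+f_k-Q_k$. Here $Q_k$ is a local map determined by the earlier terms. Take $f_k$ to be the mean of $Q_k$, and $U_{k+1}$ the primitive of $Q_k-f_k$ with zero mean. Then $f_0=F$, and the remainder has the form $-\epsilon^n\mathcal R$. The chain rule gives (8). ∎

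On any fixed ball, $\Phi(\theta,\cdot)$ is $O(\epsilon)$-close to the identity in $C^1$. Hence, for small $\epsilon$, each solution $Z$ of (6) obeying an $\epsilon$-independent bound equals $\Phi(\theta,W)$ for some $W\in\mathcal X^1$ with
$$
W-Z=O(\epsilon),\qquad W'-F(W)=O(\epsilon).
$$

We now turn to the linearisation and its formal adjoint,
$$
L_Wv=v'-DF(W)v,\qquad L_W^*w=-w'-DF(W)^Tw .
$$
We have $DF(W)=-\alpha+iJ_W$, where
$$
J_Wv=(\omega-\kappa\Delta)v+3\xi\left(2|W|^2v+W^2\bar v\right)
$$
is symmetric. Therefore $L_B^*w=0$ holds exactly when $v=iw$ solves
$$
v'=+\alpha v+iJ_Bv . \tag{9}
$$

**Definition.** An entire solution $B$ of (3) is *transversal* if (9) has no nonzero solution bounded on $\Lambda\times\mathbb R$. The *parameters are transversal* if every entire solution on $\mathbb Z^d$ is transversal.

Let $\mathcal S$ be a family of solutions of (3) on $[0,\infty)$ whose initial data form a bounded set. Its *limit solutions* are the local limits of $A^n_{j+j_n}(\tau+\tau_n)$, where $A^n\in\mathcal S$, $j_n\in\Lambda$ and $\tau_n\to\infty$.

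We consider two situations.

- **(A)** All limit solutions of $\mathcal S$ are transversal, and $\mathcal D_\delta$ is the $\delta$-neighbourhood of $\mathcal S$ in $\mathcal X^1$.
- **(B)** The parameters are transversal, $\Lambda=\mathbb Z^d$, $M$ is fixed, and $\mathcal D_\delta=\{W\in\mathcal X^1:\|W\|<M,\ \|W'-F(W)\|<\delta\}$.

**Lemma 4.** *In either situation there are $\delta,C>0$ and linear maps $T_W:\mathcal X\to\mathcal X^1$, for $W\in\mathcal D_\delta$, such that*
$$
L_WT_W=\mathrm{Id},\qquad\|T_W\|_{\rm op}\le C,\qquad\|T_{\tilde W}-T_W\|_{\rm op}\le C\|\tilde W-W\| .
$$
*The map $(W,r)\mapsto T_Wr$ preserves local convergence. In situation (B) it commutes with lattice translations.*

**Proof.** *Step 1: a bound for the adjoint.* Put $[r]=\sup_{j,\tau}\|r_j\|_{L^2(\tau,\tau+1)}$. We claim that there are $\delta$ and $K$ such that
$$
\|w\|\le K[L_W^*w] \tag{10}
$$
whenever $W\in\mathcal D_\delta$ and $w$ is bounded, locally $H^1$ at each site, and zero at $\tau=0$.

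Otherwise there are $W^n\in\mathcal D_{1/n}$, functions $w^n$ and points $(j_n,\tau_n)$ with
$$
\|w^n\|=1,\qquad [L^*_{W^n}w^n]\to0,\qquad |w^n_{j_n}(\tau_n)|\ge\tfrac12 .
$$
By Gronwall's inequality, $w^n\to0$ uniformly in $j$ on bounded time intervals. Hence $\tau_n\to\infty$.

Translate $(j_n,\tau_n)$ to the origin. The $W^n$ are uniformly Lipschitz in time and the $w^n$ are uniformly Hölder continuous, so a subsequence converges locally to a pair $(B,w)$. In situation (A), $B$ is a limit solution, and in situation (B) it is an entire solution. In both cases $w$ is bounded, nonzero and satisfies $L_B^*w=0$. This contradicts transversality.

*Step 2: coercivity.* Let $(\cdot,\cdot)$ and $\|\cdot\|_2$ refer to $L^2((0,\infty),\ell^2)$, and let $H_0^1$ consist of the $H^1$ functions that vanish at $\tau=0$. For $x=(k,\tau_0)$ put
$$
\rho=\rho^x_j(\tau)=e^{-\beta(|j-k|+|\tau-\tau_0|)} .
$$
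The on-site terms commute with $\rho$, so at each time
$$
\left|\left(\rho^{\pm1}L_W^*\rho^{\mp1}w-L_W^*w\right)_j\right|\le C\beta\max_{|l-j|\le1}|w_l| . \tag{11}
$$
Apply (10) to $\rho^xw$ with $w\in H^1_0$. For small $\beta$ the commutator can be absorbed, and we obtain
$$
|w(x)|\le2K[\rho^xL_W^*w]\le2K\|\rho^xL_W^*w\|_2 .
$$
Squaring, summing over $k$ and integrating over $\tau_0$ gives $\|w\|_2\le C\|L_W^*w\|_2$. Since $w'=-L_W^*w-DF(W)^Tw$, we also have $\|w\|_{H^1}\le C\|L_W^*w\|_2$.

*Step 3: the right inverse.* By Step 2 and (11), after decreasing $\beta$, the bilinear form
$$
(\varphi,\psi)\mapsto\left(\rho L_W^*\rho^{-1}\varphi,\ \rho^{-1}L_W^*\rho\,\psi\right)
$$
is bounded and coercive on $H_0^1$, uniformly in $W$ and $x$. For $r\in\mathcal X$, the Lax-Milgram theorem gives a unique $w\in\rho^{-1}H_0^1$ with
$$
(L_W^*w,L_W^*\psi)=(r,\psi)\quad\text{for all }\psi\in\rho H_0^1, \tag{12}
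$$
and $\|\rho w\|_{H^1}\le C\|\rho r\|_2$. The spaces $\rho^{\pm1}H^1_0$ do not depend on the centre $x$, so neither does $w$.

Define $T_Wr=v:=L_W^*w$. By (12), $v'=DF(W)v+r$, and so $\|\rho v\|_{H^1}\le C\|\rho r\|_2$. The Sobolev inequality at the centre gives
$$
|v(x)|+|w(x)|\le C\|\rho^xr\|_2\le C\|r\| .
$$
The equation for $v$ now shows that $v\in\mathcal X^1$, with norm at most $C\|r\|$. Uniqueness in (12) gives the translation property.

*Step 4: dependence on $W$ and $r$.* Let $\tilde w,\tilde v$ correspond to $(\tilde W,\tilde r)$. The operator $E=L^*_{\tilde W}-L_W^*$ acts pointwise, and its size at each point is at most $C|\tilde W-W|$. From (12),
$$
(L^*_{\tilde W}(\tilde w-w),L^*_{\tilde W}\psi)=(\tilde r-r,\psi)-(Ew,L^*_{\tilde W}\psi)-(v,E\psi).
$$
Coercivity, the equation for $\tilde v-v$ and the Sobolev inequality give, as in Step 3,
$$
|\tilde v(x)-v(x)|\le C\left\|\rho^x\left(|\tilde r-r|+\|r\|\,|\tilde W-W|\right)\right\|_2 . \tag{13}
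$$
This yields the Lipschitz bound and, by dominated convergence, the preservation of local convergence. The derivatives are controlled by the equations for $v$ and $\tilde v$. ∎

## 3. Main Results

We deform solutions of the envelope equation into solutions of the lattice by moving $s$ in (8) from $0$ to $1$. Throughout, either $n=1$ or $g=0$.

The derivative of $\mathcal N_s:\mathcal X^1\to\mathcal X$ has the form $L_W+\epsilon Q_s(W)$. The operator $Q_s(W)$ is bounded and Lipschitz in $W$ on bounded sets, uniformly in $\epsilon$ and $s$, because (8) contains no time derivative of the oscillating coefficients. Hence, for $W\in\mathcal D_\delta$ and small $\epsilon$,
$$
T_{s,W}=T_W\sum_{k\ge0}\left(-\epsilon Q_s(W)T_W\right)^k
$$
is a right inverse of $D\mathcal N_s(W)$. Consider the differential equation in $\mathcal X^1$
$$
\frac{dW_s}{ds}=T_{s,W_s}\left(\epsilon^n\mathcal R(\theta,W_s)+\epsilon\gamma\right). \tag{14}
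$$
By Lemma 4, its right-hand side has size and Lipschitz constant $O(\epsilon^n)$ on $\mathcal D_\delta$. Along its solutions, $\frac d{ds}\mathcal N_s(W_s)=0$.

Suppose that $\mathcal N_{s_0}(W)=0$ for $s_0=0$ or $s_0=1$, and that $\mathcal D_\delta$ contains a ball of fixed radius around $W$. Then (14) has a unique solution on $[0,1]$ with $W_{s_0}=W$, and
$$
\mathcal N_s(W_s)=0,\qquad\|W_s-W\|_{\mathcal X^1}\le C\epsilon^n,\qquad 0\le s\le1 . \tag{15}
$$

We first apply this to a family $\mathcal S$ as in Section 2, and compare three properties.

1. Every limit solution of $\mathcal S$ is transversal.
2. There are $C$ and $\epsilon_0$ such that, for all $\epsilon<\epsilon_0$, $A\in\mathcal S$ and $\|g\|\le1$, equation (1) has a solution satisfying (4).
3. There is $C$ such that, for all $A\in\mathcal S$ and $r\in\mathcal X$, the equation $L_Av=r$ has a solution $v\in\mathcal X^1$ with $\|v\|\le C\|r\|$.

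*Property 1 implies property 2.* Use situation (A) with $n=1$, and start (14) at $W_0=A$. By (15), $Z=\Phi(\theta,W_1)$ solves (6) and $\|Z-A\|\le C\epsilon$. Then (7) gives (4).

*Property 2 implies property 3.* Let $\|r\|\le1$ and $g=ir$. Let $Z^g$ and $Z^0$ be the amplitudes of the solutions provided for the modulations $g$ and $0$. By (7), $v^\epsilon=(Z^g-Z^0)/\epsilon$ is bounded by a constant independent of $A$, $r$ and $\epsilon$. By (6),
$$
(v^\epsilon)'=DG(\theta,A)v^\epsilon+\gamma+O(\epsilon).
$$
Thus $v^\epsilon$ converges locally to some $v$ along a sequence $\epsilon\to0$. In the integrated equation, the terms containing nonzero harmonics of $\theta$ tend to zero by the Riemann-Lebesgue lemma. We obtain $v'=DF(A)v-ig$, which is $L_Av=r$.

*Property 3 implies property 1.* Let $B$ be a limit solution, and let $w$ be a bounded solution of $L_B^*w=0$. For $\mu>0$ put $r=w/(|w|+\mu)$, which is Lipschitz in time uniformly in $j$. Apply property 3 to the solutions $A^n$ that define $B$, with the corresponding translates of $r$, and pass to a local limit. This gives $v$ on $\Lambda\times\mathbb R$ with $L_Bv=r$ and $\|v\|\le C$. Integration by parts and (11) yield
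$$
\sum_j\int_{\mathbb R}\rho\,\frac{|w|^2}{|w|+\mu}\,d\tau=\sum_j\int_{\mathbb R}\langle L_B^*(\rho w),v\rangle\,d\tau\le C'\beta\sum_j\int_{\mathbb R}\rho\,|w|\,d\tau ,
$$
where $C'$ is independent of $\mu$ and $\beta$. Letting $\mu\to0$ with $\beta<1/C'$, we find $w=0$.

We have proved the following criterion, which applies at all parameter values.

**Theorem 1.** *Let $\mathcal S$ be a family of solutions of (3) whose initial data form a bounded subset of $\ell^\infty(\Lambda)$. Then properties 1, 2 and 3 are equivalent. In particular, the error bound (4) can be achieved for all time, uniformly over $\mathcal S$ and over modulations of the drive, if and only if all limit solutions of $\mathcal S$ are transversal.*

We now assume that the parameters are transversal, and take $g=0$ and $\Lambda=\mathbb Z^d$. Let $\mathcal B_R$ be the closed ball of radius $R$ in $\ell^\infty$. By Lemmas 1 and 2, we can choose $M$ so that all solutions of (3) and (6) starting in $\mathcal B_R$ are bounded by $M-2$. We use situation (B) with this $M$.

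Take $n=1$. Given $\phi\in\mathcal B_R$, let $A$ solve (3) with $A(0)=\phi$, solve (14) with $W_0=A$, and define
$$
Z=\Phi(\theta,W_1),\qquad \Psi(\phi)=Z(0).
$$
Then $Z$ solves (6) and $\|Z-A\|\le C\epsilon$. The construction commutes with translations. The map $\Psi$ is injective, since $Z(0)$ determines $Z$, which determines $W_1$, which determines $W_0$ through (14).

Conversely, let $Z$ be any solution of (6) starting in $\mathcal B_R$, and let $n$ be arbitrary. Write $Z=\Phi(\theta,W)$. Then $\|W\|\le M-1$ and $W'-F(W)=O(\epsilon)$, so we can solve (14) backwards from $W_1=W$. By (15), the function $A=W_0$ solves $A'=F_n(A)$, and $\|Z-\Phi(\theta,A)\|\le C\epsilon^n$. For $n=1$, this shows that the image of $\Psi$ contains $\mathcal B_{R-C\epsilon}$.

It remains to prove continuity. If $\phi^k\to\phi$ at each site, the corresponding solutions of (3) converge locally, by the Arzelà-Ascoli theorem and uniqueness. The right-hand side of (14) preserves local convergence, by Lemma 4 and the uniform convergence of the series for $T_{s,W}$. The same then holds for each Picard iterate of (14), and hence for their uniform limit. So $\Psi$ is continuous in the product topology. Since $\mathcal B_R$ is compact in that topology, $\Psi$ and $\Psi^{-1}$ are uniformly continuous in it.

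Consequently, the value of either map at the site $0$ is a uniformly continuous function of its argument in the supremum norm. By translation invariance, the same modulus of continuity works at every site. Thus both maps are uniformly continuous in $\ell^\infty$.

Finally, $\Psi(\phi)$ is $N$-periodic if and only if $\phi$ is, because $\Psi$ is injective and commutes with translations. The backward construction also preserves periodicity. We arrive at our main result.

**Theorem 2.** *Let the parameters be transversal and $g=0$. For every $R>0$ there are $C,\epsilon_0>0$ such that, for each $\epsilon<\epsilon_0$, there is a map $\Psi:\mathcal B_R\to\ell^\infty$ with the following properties.*

*(a) $\Psi$ is a homeomorphism onto a set containing $\mathcal B_{R-C\epsilon}$, and $\|\Psi(\phi)-\phi\|\le C\epsilon$.*

*(b) For every $\phi\in\mathcal B_R$, the solution of (3) with $A(0)=\phi$ and the solution of (1) with $Z(0)=\Psi(\phi)$ satisfy*
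$$
\|u(t)-X(t)\|+\|\dot u(t)-\dot X(t)\|\le C\epsilon^{3/2}\quad\text{for all }t\ge0 .
$$

*Moreover, for each $n\ge1$ and $\epsilon<\epsilon_n(R)$, every solution of (1) with $Z(0)\in\mathcal B_R$ satisfies*
$$
\sup_{t\ge0}\left\|u(t)-\sqrt\epsilon\left(\Phi(\theta,A(\tau))e^{i\theta}+\text{c.c.}\right)\right\|\le C_n\epsilon^{n+1/2}
$$
*for some solution $A$ of the autonomous lattice equation $A'=F_n(A)$. All statements hold on $\mathbb Z^d$ and on every $\mathbb Z_N^d$, with the same constants.*

**Remark 1.** For $\xi>0$, no smallness of the data is needed. By Lemma 2, any solution with bounded data has amplitude $O(\sqrt\epsilon)$ after sufficiently many driving periods. From then on, Theorem 2 applies to it with constants that depend only on the parameters.

## 4. Discussions

### 4.1. Transversal parameters

The spatially uniform equilibria of (3) are $a=h/(\omega+3\xi I+i\alpha)$, where $I=|a|^2$ is a real root of the response equation
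$$
P(I):=I\left[(\omega+3\xi I)^2+\alpha^2\right]=h^2 . \tag{16}
$$
There are three roots when $\xi\omega<0$, $\omega^2>3\alpha^2$ and $h^2$ lies strictly between the two critical values of $P$. We call this the *bistable range*, and we call a multiple root a *fold*. Define
$$
m=\begin{cases}\omega,&\xi>0,\\-(\omega+4d\kappa),&\xi<0,\end{cases}\qquad I_0=\frac{4\max(-m,0)}{9|\xi|}.
$$

**Theorem 3.** *The set of transversal parameters is open. It contains all parameters for which one of the following holds:*

*(a) $h=0$;*

*(b) $\kappa=0$ and all real roots of (16) are simple;*

*(c) $h^2>P(I_0)$.*

Thus Theorem 2 applies to sufficiently weak drive at any coupling, and to every drive above an explicit threshold. It applies to all drives if $m\ge0$. It also applies to sufficiently weak coupling at every point off the folds, including the whole bistable range.

**Proof.** Suppose that non-transversal parameters converge to some limit. By Lemma 1, the corresponding entire solutions are uniformly bounded. Normalise the bounded solutions of (9) to have supremum $1$, and translate them to have modulus at least $1/2$ at the origin. A local limit shows that the limiting parameters are not transversal. This proves openness.

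(a) By Lemma 1, the only entire solution is $0$. For a solution of (9), $S=\sum_j\rho_j|v_j|^2$ satisfies $S'\ge\alpha S$ when $\beta$ is small. Boundedness forces $S=0$.

(b) Each site evolves by a planar system with divergence $-2\alpha$, which therefore has no periodic orbits or homoclinic loops. The Jacobian at an equilibrium has trace $-2\alpha$ and determinant
$$
\alpha^2+(\omega+3\xi I)(\omega+9\xi I)=P'(I).
$$
So there is either one hyperbolic sink, or two hyperbolic sinks and one hyperbolic saddle. By the Poincaré-Bendixson theorem, a bounded entire orbit either is the saddle or converges to a sink as $\tau\to\infty$.

At the saddle, the adjoint equation has no nonzero bounded solution. Along any other orbit, all solutions $v$ of the linearised equation tend to zero, while $\langle w,v\rangle$ is constant for every adjoint solution $w$. Hence a bounded $w$ vanishes.

(c) There is a root $I>I_0$ of (16), so that $m+\frac94|\xi|I>0$. Let $a$ be the corresponding equilibrium and $B$ any entire solution. Put
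$$
\sigma=\operatorname{sgn}\xi,\qquad b=B-a,\qquad\nu=|B|^2-I,\qquad\mathcal L=\omega+3\xi I-\kappa\Delta .
$$
Then $b'=-\alpha b+iY$ with $Y=\mathcal Lb+3\xi\nu B$. Consider
$$
H=\sigma\sum_j\rho_j\left[\tfrac12\langle(\mathcal Lb)_j,b_j\rangle+\tfrac34\xi\nu_j^2\right],\qquad S=\sum_j\rho_j|b_j|^2 .
$$
Since $0\le-\Delta\le4d$ on $\ell^2$, we have
$$
\sigma\sum_j\rho_j\langle(\mathcal Lb)_j,b_j\rangle\ge(m+3|\xi|I-C\beta)S .
$$
As $B$ is bounded, $cS\le H\le CS$ for small $\beta$. Differentiating and commuting $\mathcal L$ with the weight, we obtain
$$
H'=\sigma\sum_j\rho_j\langle Y_j,b_j'\rangle+O(\beta S)=-\alpha\sigma\sum_j\rho_j\langle Y_j,b_j\rangle+O(\beta S).
$$
At each site, with $p=\langle a,b\rangle$,
$$
\nu\langle B,b\rangle=(2p+|b|^2)(p+|b|^2)=\left(|b|^2+\tfrac32p\right)^2-\tfrac14p^2\ge-\tfrac14I|b|^2 .
$$
Therefore $H'\le-\alpha(m+\frac94|\xi|I-C\beta)S\le-cH$. Since $H$ is bounded on $\mathbb R$, it vanishes, and $B=a$.

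Finally, $J_av=\mathcal Lv+6\xi\langle a,v\rangle a$. For a solution of (9), the quantity $\tilde H=\sigma\sum_j\rho_j\langle(J_av)_j,v_j\rangle$ is comparable to $\sum_j\rho_j|v_j|^2$. It satisfies $\tilde H'=(2\alpha+O(\beta))\tilde H$, so a bounded $v$ vanishes. ∎

**Remark 2.** In the bistable range, some restriction on $\kappa$ is needed for transversality. On plane waves, $-\kappa\Delta$ acts as a number $k\in[0,4d\kappa]$. At the uniform saddle, the corresponding determinant is $\alpha^2+(\omega+k+3\xi I)(\omega+k+9\xi I)$. It is negative at $k=0$ and positive for large $k$. For large $\kappa$ it therefore vanishes at some admissible $k$, which gives a bounded stationary solution of (9).

### 4.2. Error growth

Without transversality we still have a finite-time bound that is uniform in $N$. Let $\|A(0)\|\le R$ and $\mathcal E(0)\le C_0\epsilon^{3/2}$. By Lemmas 1–3, both $A$ and $W$ stay in a fixed ball, and $W'=F(W)+O(\epsilon)$. Gronwall's inequality and (7) give
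$$
\mathcal E(t)\le C\epsilon^{3/2}e^{C\epsilon t},\qquad t\ge0 .
$$
This contains the estimate of [2].

The exponential factor cannot be removed unless the initial data are adjusted. In the bistable range, let $a$ be the uniform saddle and $\lambda>0$ its unstable eigenvalue in the planar system. Let $A^\pm$ be uniform solutions starting on the two branches of its unstable manifold, at distance $c\epsilon$ from $a$. They are a fixed distance apart at $\tau=\lambda^{-1}|\log\epsilon|+O(1)$.

For small $c$, the solution of (1) whose data are those of the ansatz for $A\equiv a$ has $\mathcal E(0)\le C_0\epsilon^{3/2}$ with respect to both $A^+$ and $A^-$. With respect to at least one of them, its error is of order $\sqrt\epsilon$ or more at $t\approx2|\log\epsilon|/(\lambda\epsilon)$. Hence the theorem of [2] is false with $\tau_0=\infty$, even for transversal parameters.

The next result concerns the unmodulated equation and allows any choice of initial data.

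**Theorem 4.** *Let $g=0$ and $h\ne0$, and let $A\equiv a$ be a uniform equilibrium with $I=|a|^2$. Let $e(\epsilon)$ be the infimum of $\sup_{t\ge0}\mathcal E(t)$ over all global solutions of (1). Then*
$$
\liminf_{\epsilon\to0}\epsilon^{-3/2}e(\epsilon)>0 .
$$
*If $P'(I)=0$, then $\epsilon^{-3/2}e(\epsilon)\to\infty$.*

**Proof.** Suppose that $u=X+\epsilon^{3/2}y$ solves (1), with $y$ and $\dot y$ bounded independently of $\epsilon$ along a sequence $\epsilon\to0$. For each such $\epsilon$, let $\mathcal M$ denote the limit of averages over growing boxes in $(j,t)$. We take it along a subsequence for which the finitely many averages below converge. Put $y_k=\mathcal M(ye^{-ik\theta})$.

Multiply (1) by $e^{-ik\theta}$, for $k=1,3$, and average. The Laplacian drops out, and integration by parts in time gives
$$
\left(1-k^2\Omega^2+i\epsilon\alpha k\Omega\right)\mathcal M(ue^{-ik\theta})+\xi\mathcal M(u^3e^{-ik\theta})=\epsilon^{3/2}h\,\delta_{k1}.
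$$
For $k=3$ this yields $y_3=O(\epsilon)$. For $k=1$ the terms of order $\epsilon^{3/2}$ cancel because $F(a)=0$. The next order gives
$$
(\omega+6\xi I+i\alpha)y_1+3\xi a^2\bar y_1+\chi a=O(\epsilon),\qquad\chi=\tfrac38\xi^2I^2-\tfrac14\omega^2-\tfrac i2\alpha\omega . \tag{17}
$$
We have $\chi\ne0$: its imaginary part is nonzero if $\omega\ne0$, and its real part is nonzero if $\omega=0$. Thus $|y_1|$ is bounded away from zero, which proves the first claim.

Next, write $y_1=a\zeta$ and $z=\omega+3\xi I+i\alpha$. Equation (17) becomes
$$
z\zeta+6\xi I\operatorname{Re}\zeta+\chi=O(\epsilon).
$$
Multiplying by $\bar z$ and taking the real part, we get
$$
P'(I)\operatorname{Re}\zeta+\operatorname{Re}(\bar z\chi)=O(\epsilon). \tag{18}
$$
At a fold, $\alpha^2=-(\omega+3\xi I)(\omega+9\xi I)$. Hence $\omega\ne0$ and $\xi I=-p\omega$ with $\frac19<p<\frac13$. Substitution gives
$$
\operatorname{Re}(\bar z\chi)=\omega^3(1-3p)\left(\tfrac38p^2-\tfrac92p+\tfrac14\right).
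$$
The last factor is less than $\frac1{24}-\frac12+\frac14<0$, so $\operatorname{Re}(\bar z\chi)\neq0$. This contradicts (18) and proves the second claim. ∎

Theorems 2–4 settle the weak coupling regime. For fixed $(\xi,\alpha,\omega,h)$, the conclusion of Theorem 2 holds for all sufficiently small $\kappa$ if and only if (16) has no multiple root. When $h\ne0$, its exponent $3/2$ is optimal.

### 4.3. Discrete solitons and finite lattices

An equilibrium $\tilde A$ of (3) is *hyperbolic* if the spectrum of $DF(\tilde A)$ on $\ell^\infty$ misses the imaginary axis. It may be stable or unstable. For a single solution, Theorem 1 takes a simple form.

**Corollary.** *If a solution $A$ of (3) converges in $\ell^\infty$ to a hyperbolic equilibrium, then $\mathcal S=\{A\}$ has property 2. On a finite lattice, the converse also holds.*

**Proof.** The constant solution $\tilde A$ has property 3, as its Green's function decays exponentially in time. It has the same limit solutions as $A$, so Theorem 1 applies.

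Conversely, let $\Lambda$ be finite and let $\{A\}$ have property 2, and hence property 3. We use Perron's theorem [19, Lecture 3]: a finite-dimensional linear system with bounded continuous coefficients has an exponential dichotomy on $[0,\infty)$ if every bounded continuous forcing admits a bounded solution. Since $A'$ is a bounded solution of $L_Av=0$, it decays exponentially. So $A$ converges to an equilibrium $\tilde A$. This equilibrium is a limit solution and is therefore transversal, which excludes imaginary eigenvalues. ∎

In particular, the bound (4) holds along every solution attracted to a hyperbolic discrete soliton. We do not claim that the parameters of the numerical examples in [2] are transversal. The corollary applies to the soliton computed there provided it is hyperbolic, as the spectrum reported in [2] indicates. On a finite lattice, no solution that approaches a limit cycle or a chaotic motion has property 2.
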